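# Hypergeometric motives at wild primes from a Mellin–Barnes integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local Galois representation of a hypergeometric motive at every prime, including the wild primes dividing the denominators of its parameters. The trace of any lift of Frobenius is given by a $p$-adic analogue of the Mellin–Barnes integral. It is a sum of residues plus an integral in one variable, and both are finite sums of products of Gauss sums. There is no restriction on the rank, the prime, or the specialization. When the saddle points are nondegenerate, the integral is the trace of a representation induced from explicit Kummer characters.

## 1. Introduction

### 1.1. Motivation

At an odd prime of good reduction, the trace of Frobenius on the Legendre curve $y^2=x(x-1)(x-t)$ is a finite hypergeometric sum. At the prime $2$, one runs Tate's algorithm instead. A hypergeometric motive of higher rank still has its finite sums, but it lives on a variety of large dimension, where nothing has replaced Tate's algorithm.

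Accordingly, the $L$-series that Kelly–Voight [KV] attach to Euler's integral omit finitely many primes. The tame ones can be treated by local monodromy [RRV, §13], [Wa]. The *wild* primes, which divide the denominators of the parameters, are the main obstacle to writing down the complete $L$-function. We treat them by passing from Euler's integral to that of Mellin and Barnes, which has one variable in every rank.

Let $\gamma_1,\dots,\gamma_l$ be nonzero integers with sum zero, and let $a_1,\dots,a_l\in\frac1m\mathbb Z$. Let $k\supseteq\mu_m$ be a number field and let $t\in k\smallsetminus\{0,1\}$. Put
$$u=t^{-1}\prod_j\gamma_j^{\gamma_j},\qquad A=\sum_ja_j,\qquad d=\sum_{\gamma_j>0}\gamma_j,$$
and for $r\in\mathbb Q/\mathbb Z$ put $n_\pm(r)=\#\{j:\pm\gamma_j>0,\ \gamma_jr+a_j\in\mathbb Z\}$.

Fix a prime $\ell\nmid2m\prod\gamma_j$ and an embedding $\bar k\subset\bar{\mathbb Q}_\ell$. Let $H$ be a semisimple $\ell$-adic representation of $\mathrm{Gal}(\bar k/k)$ whose trace of geometric Frobenius at almost every prime, of norm $q$, is
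$$\frac{(-1)^l}{(q-1)\,g(A)}\sum_{(q-1)r=0}q^{\min(n_+(r),n_-(r))}\,\omega^{-r}(u)\prod_jg(\gamma_jr+a_j).\tag{1.1.1}$$
Here $\omega^r(x)\equiv x^{(q-1)r}$ is the power residue symbol and $g(r)$ is its Gauss sum. The representation $H$ is pure, by Katz [Ka2, Theorem 8.4.2] and the Hasse–Davenport relations. The two standard cases are as follows.

* **(E)** Take $\gamma=(1^n,(-1)^n)$ and $a=(\alpha_1,\dots,\alpha_n,-\beta_1,\dots,-\beta_n)$, with $\alpha_i-\beta_j\notin\mathbb Z$. Up to a Jacobi sum character, $H$ is the rank $n$ motive of Euler's integral studied in [KV].
* **(Q)** Take $k=\mathbb Q$ and $a=0$. Up to a Tate twist, $H$ is the hypergeometric motive over $\mathbb Q$ of [BCM] and [RRV].

### 1.2. Results

Fix a prime $p\ne\ell$ and an embedding $\bar k\subset C=\mathbb C_p$, with $|p|=1/p$ and $\operatorname{ord}p=1$. Let $K$ be the completion of $k$ and $e_K$ its absolute ramification index. Let $\pi^{p-1}=-p$ and $D=\{v:|v-1|<1\}$.

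Let $\tau$ be any element of the Weil group of $K$ that acts on the residue field by $x\mapsto x^q$ with $q>1$. Its fixed field $F=C^\tau$ will play the part of $\mathbb F_q$. Let $\chi\in\mathbb Z_p^\times$ be the value of the cyclotomic character at $\tau$, and choose $\Omega\in W(\bar{\mathbb F}_p)^\times$ with $\tau\Omega=\chi\Omega$. For $z\in\mathbb Z_p$ put $\tau_z(s)=\tau(s)/\chi+z$.

*Characters.* Call $r\in\mathbb Q/\mathbb Z$ *fixed* if $\tau$ fixes the roots of unity whose order is the denominator of $r$. For such $r$ and $x\in F^\times$, put $\omega^r(x)=\tau(x^r)/x^r$. Define an additive character of $F$ by
$$\psi(x)=\tau(y)^{1/\chi}/y,\qquad y\in D,\quad\log y=-\Omega x.$$
If $\tau_z(s)=s$, a *character of exponent $s$* is a homomorphism $\eta$ from $F^\times$ to the roots of unity such that, for $v\in D\cap F$,
$$\eta(v)=v^z\,\tau(y)^{1/\chi}/y,\qquad y\in D,\quad\log y=s\log v.$$
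We write $\eta_s$ for any one of these. The character $\omega^r$ has exponent $r$.

*Integrals.* Let $U$ be a finite disjoint union of open discs, each with finitely many closed discs removed. Let $\varphi$ be analytic on $U$, and let $\sigma$ be $\tau$ or some $\tau_z$. A *cell* is a maximal open disc in $U$ on which $y'=\varphi y$ has a nonzero solution. Let $f$ be a function on the $\sigma$-fixed points of $U$ that is constant on each cell.

For a closed disc $B$, let $S(B)$ be the sum of the values of $f$ on those residue discs of $B$ that are $\sigma$-stable cells. This sum has at most $q$ terms. In all cases below, $S$ vanishes outside a finite graph in the tree of closed discs and is constant along each open edge (Proposition 2.3.1). We define
$$\int_{U,\sigma}f=\sum_{\text{vertices}}S-\sum_{\text{edges}}S.\tag{1.2.1}$$

*Gauss sums.* For fixed $r$ lying in $\mathbb Z_p$, put $g(\omega^r)=\sum\omega^r(x)\psi(x)$, summed over the $q-1$ classes modulo $D$ of $x\in F$ with $|x|=|\pi|$. If $\eta$ has exponent $s\notin\mathbb Z_p$, choose a power $N'$ of $p$ with $\operatorname{dist}(s,\mathbb Z_p)>p^4|N'|$ and put
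$$g(\eta)=\int_{D(s),\tau}\eta\psi,\qquad D(s)=\Big\{x:\Big|\frac{(\Omega x)^{N'}}{(s)_{N'}}-1\Big|<|\pi|\Big\},\qquad\varphi=\frac sx-\Omega.$$
Here $(s)_{N'}$ is the rising factorial. Finally, let
$$G(\eta)=\eta(u)^{-1}\prod_jg(\eta^{\gamma_j}\omega^{a_j}).$$

*Poles.* Let $P=\{s:\gamma_js+a_j\in\mathbb Z_p\text{ for some }j\}$ and $p^e=\max_{s\in P}|s|$. Put $o(a)=\operatorname{ord}a$ for $a\notin\mathbb Z_p$, and $o(a)=1/(p-1)$ for $a\in\mathbb Z_p$. Let $\nu(r)=\operatorname{ord}u-\sum_j\gamma_j\,o(\gamma_jr+a_j)$. Writing $n_\pm=n_\pm(r)$, put
$$\kappa(r)=\begin{cases}q^{\min(n_+,n_-)}&\text{if }\nu(r)=0,\\q^{n_-}-q^{\max(n_+,n_-)}&\text{if }\nu(r)>0,\\q^{n_+}-q^{\max(n_+,n_-)}&\text{if }\nu(r)<0.\end{cases}$$

*The contour.* For a power $N$ of $p$, put
$$w_N(s)=t^N\prod_j\prod_{i=0}^{N|\gamma_j|_\infty-1}\Big(s+\frac{a_j+i}{\gamma_j}\Big)^{\operatorname{sgn}\gamma_j}.$$
Choose $N>p^8e_Kd$, write $w=w_N$, and set
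$$U=\Big\{s:\ |w(s)-1|<|\pi|,\ \ \operatorname{dist}(s,P)>p^4|N|,\ \ |s|<\frac{p^{e+5}}{\min(1,|t-1|)}\Big\},\qquad\varphi=\frac{\log w}N+\frac{w'}{2w}.$$

**Theorem 1.2.2.** *For every $p\ne\ell$ and every $\tau$ as above,*
$$\operatorname{Tr}(\tau^{-1}\mid H)=\frac{(-1)^l}{g(\omega^A)}\left(\frac1{q-1}\sum_r\kappa(r)\,G(\omega^r)+\frac1{qN}\sum_{z=0}^{N-1}\int_{U,\tau_z}G(\eta_s)\right),$$
*where $r$ runs over the finitely many fixed elements of $(P\cap\mathbb Q)/\mathbb Z$.*

*Moreover, the Weil–Deligne representation of $H$ over $K$ is pure. These traces therefore determine its Frobenius semisimplification, and hence the Euler factor, the conductor exponent and the epsilon factor.*

We call the two terms in parentheses the *residue term* and the *integral term*.

**Corollary 1.2.3.**

(a) *If $\operatorname{ord}t$ or $-\operatorname{ord}t$ exceeds $d\,(e+\frac1{p-1})$, then the integral term vanishes.*

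(b) *If $|t-1|\ge1$ and $|t'/t-1|<p^{-e}|\pi|$, then the motives at $t$ and $t'$ have the same Frobenius-semisimple Weil–Deligne representation over $K$.*

The integral can often be evaluated by stationary phase. In case (E), add integers to the parameters so that any two that are congruent modulo $\mathbb Z_p$ are congruent modulo $p\mathbb Z_p$. Put
$$R(s)=\prod_i\frac{s+\alpha_i}{s+\beta_i},\qquad\delta(s)=\min_i\min(|s+\alpha_i|,|s+\beta_i|),\qquad V=\{s:\delta(s)>|\pi|,\ tR(s)\in D\}.$$
For odd $p$, let $\mathfrak g=\sum\psi(h^2/2)$, summed over $h\in F$ with $|h^2|\le|\pi|$, modulo those with $|h^2|<|\pi|$.

**Theorem 1.2.4.** *In case (E), suppose that $p\ge5$, that $|t-1|\ge1$, and that $|R'/R|=1/\delta$ on $V$. Choose $\Omega\equiv1\pmod{p^e}$. Then the integral term is*
$$q^{n-1}\,\mathfrak g\,\psi(A)\sum_{\substack{s\in V\cap F\\tR(s)=1}}\omega^{1/2}(-R'(s))\prod_{i=1}^n\omega^{\alpha_i}(s+\alpha_i)\,\omega^{-\beta_i}(-s-\beta_i).$$
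*If the parameters are defined over $\mathbb Q$ and $n<p(p-1)$, then the condition on $V$ holds for every $t$ with $|t-1|\ge1$.*

The sum over $s$ is the trace of $\tau$ on a representation induced from Kummer characters of the fields $K(s)$. Its conductor is thus given by local class field theory.

### 1.3. Comparison to previous results

For motives over $\mathbb Q$ with $\operatorname{ord}(t-1)\le0$, Roberts and Rodriguez Villegas [RRV, §13] conjecture an upper bound for the wild conductor exponent, with equality when $p\nmid\operatorname{ord}t$. They ask for an exact formula. They also describe one factor of the Euler factor, using an "erasing principle" of Katz. We do not discuss their bound. Theorem 1.2.2 gives the whole local representation for all $t$, including the most common case $\operatorname{ord}t=0$, where the conjecture predicts no value. The sums of the erasing principle occur among our residues.

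In rank one, Coleman–McCallum [CM] found the wild components of Jacobi sum characters from the stable reduction of Fermat curves. Theorem 1.2.4 is an analogue of their formula in arbitrary rank. In rank two, Golfieri Madriaga–Pacetti–Rodriguez Villegas [GPR] treat the good and tame primes and ask for a description at the wild ones. Wild conductors are known for some rank two families related to hyperelliptic curves [CV]. For recent algorithms for curves, see [BBWZ].

Several of our tools come from elsewhere. The exponential sheaf on the $p$-adic line and its Fourier theory are due to Ramero [Ra]. The construction of hypergeometric sheaves by convolution is due to Katz [Ka2], and our Mellin transform is a wild counterpart of that of Gabber–Loeser [GL]. Section 3.3 follows the symmetric power method of Deligne and Terasoma [Te]. The recovery of a local representation from lifts of Frobenius is as in [DD].

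Outside the closed forms above, evaluating (1.2.1) requires locating the discs with $S(B)\ne0$. They can be read off from the semistable reduction of one explicit cyclic cover of the line. We make no claim that this is efficient, and we have not optimized the constants.

## 2. Exponential sheaves and integration

This section identifies (1.2.1) with a trace on cohomology.

### 2.1. Setup

The closure of $\langle\tau\rangle$ is isomorphic to $\hat{\mathbb Z}$ and meets inertia trivially. Hence $C$ is the completed maximal unramified extension of $F$. In particular $F$ has residue field $\mathbb F_q$, and $|F^\times|=|C^\times|$. By Hilbert 90, the unit $\Omega$ exists, and every disc stable under $\tau$ or $\tau_z$ contains a fixed point.

We use Berkovich's étale cohomology with coefficients in $\Lambda=W(\bar{\mathbb F}_\ell)/\ell^i$. Cohomology with compact support satisfies base change, the Künneth and projection formulas, and excision, and it agrees with the algebraic theory on varieties [Be1, §§5, 7]. Our constructions are compatible as $i$ varies. Traces are alternating traces, taken after passing to the limit over $i$ and inverting $\ell$. Vanishing statements need only be checked for $i=1$.

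For a locally closed subset $X$, we define $R\Gamma_c(X,M)$ by restricting $M$ to $X$ and extending by zero. We say that $M$ is *acyclic* on $X$ if this complex vanishes. By the Leray spectral sequence, it suffices that $M$ be acyclic on each fiber of a continuous map $X\to\mathbb R^n$.

When $\sigma$ acts on $(X,M)$, put
$$I(X,M)=q^{\dim X}\operatorname{Tr}(\sigma\mid R\Gamma_c(X,M)).$$
An open disc has $I(X,\Lambda)=1$. Suppose that $X$ has smooth reduction $\bar X$ and that $M$ comes from a lisse sheaf $\bar M$ on $\bar X$. Then $R\Gamma(X,M)=R\Gamma(\bar X,\bar M)$ by [Be2], so duality and the Lefschetz formula give
$$I(X,M)=\sum_{x\in\bar X(\mathbb F_q)}\operatorname{Tr}(\sigma\mid\bar M_x).\tag{2.1.1}$$
By excision, the same holds for the tube over a closed subset of $\bar X$.

For $a\in\mathbb Q$ with denominator prime to $\ell$, let $[f]^a$ be the Kummer sheaf of an invertible function $f$. Its trace function is $\omega^a(f)$. When $a\in\mathbb Z_p$, the sheaf $[y]^a$ has the same cohomology on all closed annuli about $0$. So for such exponents and a convex polyhedron $\Delta\subset\mathbb R^n$, possibly with faces removed,
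$$R\Gamma_c\Big(\operatorname{ord}^{-1}\Delta,\bigotimes[y_i]^{a_i}\Big)=R\Gamma_c(\Delta,\Lambda)\otimes R\Gamma\Big(\{|y_i|=1\},\bigotimes[y_i]^{a_i}\Big).\tag{2.1.2}$$

### 2.2. The exponential sheaf

The map $\log\colon D\to\mathbb A^1$ is an étale $\mu_{p^\infty}$-torsor. Following [Ra], let $L$ be the rank one sheaf attached to the tautological character, and let $L(f)=f^*L$. The following properties are immediate.

* We have $L(f+f')=L(f)\otimes L(f')$, and $L(a\log v)=[v]^a$.
* A $D$-valued function $y$ with $\log y=f$ trivializes $L(f)$. So $L(f)$ is canonically trivial if $|f|<|\pi|$, or if $f=z\log v$ with $z\in\mathbb Z_p$.
* On a disc with center $x_0$, the sheaf $L(f)$ is constant if and only if $\exp(f-f(x_0))$ converges.

The rule $(x,y)\mapsto(\tau x,\tau(y)^{1/\chi})$ defines an action of $\tau$ on $L(-\Omega x)$, with trace function $\psi$. Similarly,
$$(s,v,y)\mapsto(\tau_zs,\ \tau v,\ \tau(v)^z\tau(y)^{1/\chi})$$
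defines an action of $\mathbb Z_p\rtimes\langle\tau\rangle$ on $L(s\log v)$, with trace function $\eta_s(v)$.

**Lemma 2.2.1.** *Let $B=\{|h|\le\rho\}$.*

(a) *If $|c|\rho\ge|\pi|$, then $L(ch)$ is acyclic on $B$ and on $\mathbb A^1$.*

(b) *Let $(h,x)\mapsto(h,h\cdot x)$ be an automorphism of $B\times X$. Suppose that the pullback of $M$ by $(h,x)\mapsto h\cdot x$ is $M\otimes L(hf(x))$, where $|f|\rho\ge|\pi|$ on $X$. Then $M$ is acyclic on $X$.*

*Proof.* Let $E$ be a cohomology group in (a). Translation shows that the constant sheaf $E$ is isomorphic to $E\otimes L(ch)$. Since $L(ch)$ is not constant modulo $\ell$, we get $E=0$.

In (b), the pullback has cohomology $R\Gamma(B,\Lambda)\otimes R\Gamma_c(X,M)=R\Gamma_c(X,M)$. Its direct image on $X$ under the projection is zero by (a). ∎

### 2.3. A trace formula

**Proposition 2.3.1.** *Let $U$ and $\sigma$ be as in (1.2.1). Let $M\cong L(\Phi)\otimes\bigotimes[f_i]^{a_i}$, where $\Phi$ is analytic on an affinoid containing $U$ and the $f_i$ are rational functions invertible on $U$. Put $\varphi=\Phi'+\sum a_if_i'/f_i$. Suppose that $\sigma$ acts on $(U,M)$ with trace function $f$. Then (1.2.1) is defined and equals $I(U,M)$.*

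*Proof.* By §2.2, the cells are the maximal open discs on which $M$ is constant.

Choose a rational function $\Phi_0$ with $|\Phi-\Phi_0|<|\pi|$. For large $i$ we have $L(\Phi)\cong[1+p^i\Phi_0]^{1/p^i}$. So $M$ comes from a character of a cyclic cover $Y\to\mathbb P^1$ of algebraic curves, étale over $U$.

By semistable reduction [ABBR, Theorem A], there is a finite $\sigma$-stable set $\Sigma$ of type 2 points, meeting every component of $U$, with the following property. The components of $U\smallsetminus\Sigma$ are open discs and finitely many open annuli, and their preimages are disjoint unions of discs and annuli respectively. The stabilizer of such a disc or annulus in the covering group acts trivially on its cohomology. Hence on each component of $U\smallsetminus\Sigma$, the sheaf $M$ is either constant or acyclic. Let $\Gamma$ be the graph formed by $\Sigma$ and the skeletons of the annuli.

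Let $X\subset U$ be a closed disc with finitely many residue discs removed, and let $x$ be its Gauss point. There are two cases.

* If $M$ is unramified at $x$, then by purity of the branch locus it comes from a lisse sheaf on $\bar X$. It is constant on every residue disc, and (2.1.1) applies.
* If $M$ is ramified at $x$, it is constant on no residue disc. It is acyclic on $\{x\}$, because the inertia group is pro-$p$ and acts nontrivially.

For $x\in\Gamma$ of type 2, let $S'(x)$ be the sum of $f$ over the $\sigma$-stable discs of $U\smallsetminus\Gamma$ attached at $x$ on which $M$ is constant. In both cases, $x$ and its attached discs contribute $S'(x)$ to $I(U,M)$. A $\sigma$-stable annulus on which $M$ is constant contributes $(1-q)f$, and $S'=(q-1)f$ along it. If $M$ is nonconstant on one of the annuli, it is acyclic on every open subannulus, so $S'=0$ there by excision. Pieces moved by $\sigma$ contribute nothing. Therefore
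$$I(U,M)=\sum_{\text{vertices}}S'-\sum_{\text{edges}}S'.$$

It remains to compare $S'$ with $S$. Let $B$ be a closed disc in $U\smallsetminus\Gamma$ that has a cell as a residue disc. Then $M$ is unramified at its Gauss point and nonconstant on $B$. The preimage of $B$ in $Y$ is a disjoint union of closed discs, so $S(B)=I(B,M)=0$.

Finally, only finitely many cells meet $\Gamma$, since each of them contains a point of $\Sigma$. The terms of $S'$ inside such a cell add up to its contribution to $I$, which is its value of $f$ if it is $\sigma$-stable. The function $S$ records this value at the boundary point of the cell, so the two totals agree. ∎

## 3. The gamma sheaf

We now prove sheaf versions of Mellin inversion, Stirling's formula and Gauss's multiplication formula.

### 3.1. The Mellin transform

Let $*$ be convolution with compact support on $\mathbb G_m$, let $\delta_\xi$ be the skyscraper sheaf at $\xi$, and let $[N]$ be the $N$th power map. Let $J_s$ be the sheaf $L(-s\log x)$ on $D$, extended by zero. Then
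$$(\mathcal F*J_s)_\xi=R\Gamma_c\big(\xi D,\ \mathcal F\otimes L(s\log(x/\xi))\big).$$
We regard this as a $\mathbb Z_p$-equivariant complex in the variable $s$.

Two identities follow from the definition. If $N$ is a power of $p$, then
$$(\mathcal F*J_s)_\xi=([N]_*\mathcal F*J_{s/N})_{\xi^N},\tag{3.1.1}$$
equivariantly for $N\mathbb Z_p$. If $s$ is given and $\mathcal F*J_s$ is supported on one coset $\xi D$, then for every integer $\gamma\neq0$ and $s'=s/\gamma$,
$$[\gamma]_*\mathcal F*J_{s'}=(\delta_{\xi^\gamma}*J_{s'})\otimes(\mathcal F*J_s)_\xi.\tag{3.1.2}$$

For a module $E$ over the abstract group ring $\Lambda[\mathbb Z_p]$, let $E^\natural$ be its localization at the maximal ideal containing the augmentation ideal. This functor is exact, and on smooth modules it gives the invariants. We use the same notation for open subgroups of $\mathbb Z_p$. Let $D_i$ be the open disc $\{v:|v^{p^i}-1|<|\pi|\}$, and let $Y_i=\{|s|\le p^{-i}\}\smallsetminus\mathbb Z_p$.

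**Lemma 3.1.3.** *Let $\mathcal M_s=(\mathcal F*J_s)_\xi$.*

(a) *We have $H_c^*(\mathbb A^1,\mathcal M)^\natural=H^{*-2}(\mathcal F_\xi)(-1)$.*

(b) *Localizing with respect to $p^i\mathbb Z_p$, we have $H_c^*(Y_i,\mathcal M)^\natural=H_c^{*-1}(\xi D\smallsetminus\xi D_i,\mathcal F)$.*

*Proof.* Put $v=x/\xi$ and integrate $L(s\log v)$ over $s$ first.

Over $\mathbb A^1$, Lemma 2.2.1 gives $\Lambda(-1)[-2]$ supported on the discrete set $\mu_{p^\infty}$. An element $z\in\mathbb Z_p$ acts at $\zeta$ by $\zeta^{z}$, so localization retains only $\zeta=1$. This proves (a).

Over $\{|s|\le p^{-i}\}$ we get a rank one sheaf on the set $|p^i\log v|<|\pi|$. This set is the union of the discs $\zeta D_i$, and localization retains the constant sheaf on $D_i$. Over $p^i\mathbb Z_p$, the section $v^s$ trivializes $L(s\log v)$, and localization gives the constant sheaf on $D$. Excision gives (b). ∎

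### 3.2. Stirling's formula

The *gamma sheaf* is $\mathcal E_a=[x]^a\otimes L(-\Omega x)$ on $\mathbb G_m$. In geometric statements, meaning those that do not involve $\tau$, we rescale $x$ so that $\Omega=1$.

Put $r_0=|4|$ if $p=2$ and $r_0=|p|^{1/(p-2)}$ otherwise. Let $b=|\pi|/(|2|r_0^2)$. Then $r_0<|\pi|$ and $1/|\pi|<b\le p^4$, and $b<p$ when $p\ge5$. For $|h|<r_0$ and $j\ge3$, the bound $\operatorname{ord}j!\le(j-1)/(p-1)$ gives $|2h^{j-2}/j!|<|4|$. Hence there is a coordinate $y$ on this disc with $|y|=|h|$ and $e^h-1-h=y^2/2$.

**Proposition 3.2.1.** *Over the set $\{|s+a|>b\}\times\{|z|\le1\}$ there is a geometric isomorphism*
$$\mathcal E_a*J_{s+z}\cong(\delta_{s+a}*J_{s+z})\otimes[s+a]^{a+1/2}\otimes L(-s)[-1].$$
*It is compatible with translation of $z$ by $\mathbb Z_p$.*

*Proof.* Since $\mathcal E_a*J_s=[x]^a\otimes(\mathcal E_0*J_{s+a})$, we may take $a=0$. The stalk at $\xi$ is then the cohomology of $L(-x+(s+z)\log(x/\xi))$ on $\xi D$.

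Put $\mu=\max(|s|,|\xi|)$ and $\rho=|\pi|/(r_0\mu)$, so that $\rho<r_0$. For $|h|\le\rho$, the substitution $x\mapsto xe^h$ changes the phase by
$$(s-x)h+zh-x(e^h-1-h).$$
The last two terms have absolute value less than $|\pi|$, because $\mu\rho^2/|2|=|\pi|b/\mu$. By Lemma 2.2.1, the sheaf is acyclic on the closed set $|x-s|\ge r_0\mu$.

The complement is empty unless $\xi\in sD$, in which case it is the disc $x=se^h$, $|h|<r_0$. By base change, extension by zero from this disc gives an isomorphism in families. On the disc, the phase is
$$-s+(s+z)\log(s/\xi)+zh-sy^2/2.$$
The second term gives $\delta_s*J_{s+z}$. The third is trivialized by $e^{zh}$, compatibly with the action of $\mathbb Z_p$.

The same estimate, applied to translations of $y$, shows that $L(-sy^2/2)$ is acyclic on $|y|\ge r_0$. So we may integrate it over the whole line. Let $E=R\Gamma_c(\mathbb A^1,L(y^2))$. Then
$$E\otimes E\cong R\Gamma_c(\mathbb A^2,L(y_1y_2))\cong\Lambda[-2],$$
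so $E$ is a line in degree $1$. The involution $y\mapsto-y$ acts on it by $-1$, since its invariants are $R\Gamma_c(\mathbb A^1,L)=0$. The last term therefore contributes $[s]^{1/2}[-1]$. ∎

### 3.3. The multiplication formula

**Proposition 3.3.1.** *For $N\ge1$ prime to $\ell$, there is a geometric isomorphism*
$$[N]_*\mathcal E_a\cong\delta_{N^N}*\mathcal E_{a/N}*\mathcal E_{(a+1)/N}*\dots*\mathcal E_{(a+N-1)/N}\,[N-1].$$

*Proof.* After twisting, we may take $a=0$. Use the elementary symmetric functions $e_1,\dots,e_N$ as coordinates on $\operatorname{Sym}^N\mathbb G_m$. Let $f$ be the self-map of this space induced by $y\mapsto x=y^N$. We compute $Q=R(e_N)_!(f_*\Lambda\otimes L(-e_1))$ in two ways.

The sheaf $f_*\Lambda$ is the subsheaf of $S_N$-invariants in the direct image of $(\bigoplus_{i=0}^{N-1}[x]^{i/N})^{\boxtimes N}$. It is therefore the sum, over tuples $(d_i)$ with $\sum d_i=N$, of the direct images of $\boxtimes_i[e_{d_i}]^{i/N}$ from $\prod_i\operatorname{Sym}^{d_i}\mathbb G_m$. If some $d_i\ge2$, then integrating over the coordinate $e_1$ of that factor gives zero. Hence $Q=\mathcal E_0*\dots*\mathcal E_{(N-1)/N}$.

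On the other hand, Newton's identity reads
$$\sum y_i^N=(-1)^{N-1}Ne_N(y)+\Psi(e_1(y),\dots,e_{N-1}(y))$$
for a polynomial $\Psi$. Hence $Q=(\delta_{N^{-N}}*[N]_*\mathcal E_0)\otimes E$, where $E=R\Gamma_c(\mathbb A^{N-1},L(-\Psi))$. Convolve both expressions with $J_s$ for large $s$. Proposition 3.2.1 then shows that $E$ is a line in degree $N-1$. ∎

**Corollary 3.3.2.** *Let $s\notin\mathbb Z_p$. Choose $N=p^i$ with $\operatorname{dist}(s,\mathbb Z_p)>b|N|$, and choose $\xi(s)$ with $\xi(s)^N=(s)_N$. Then $\mathcal E_0*J_s$ is supported on $\xi(s)D$, where it is a line in degree $1$. Its stalk can be computed on the smaller disc $\xi(s)D_i$.*

*Proof.* Write $\xi=\xi(s)$. Combining (3.1.1) with the two propositions gives $\mathcal E_0*J_{s+z}\cong\delta_\xi*J_{s+z}[-1]$ for $|z|\le|N|$, equivariantly for $N\mathbb Z_p$. This proves the first claim. For the second, apply Lemma 3.1.3(b) in the variable $z$ to both sides. It shows that $\mathcal E_0\otimes L(s\log(x/\xi))$ is acyclic on $\xi D\smallsetminus\xi D_i$, because $\delta_\xi$ is. ∎

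We call $\xi(s)D$ the *critical coset* of $s$. The number $\operatorname{ord}\xi(s)$ is the average of $\operatorname{ord}(s+z)$ over $z\in\mathbb Z_p$. Therefore, for every integer $i\geq0$,
$$0<\frac1{p-1}-\operatorname{ord}\xi(s)\le\frac{p^{-i}}{p-1}\qquad\text{if }0<\operatorname{dist}(s,\mathbb Z_p)\le p^{-i}.\tag{3.3.3}$$

Now restore $\Omega$, and let $\eta$ have exponent $s$. The smaller disc in the corollary is $D(s)$. It is $\tau$-stable, since $\tau((s)_N)/\chi^N$ is a product of factors $s+z$ over a complete set of residues $z$ modulo $N$. For $\xi\in D(s)\cap F$, Proposition 2.3.1 gives
$$q\operatorname{Tr}(\tau\mid(\mathcal E_0*J_s)_\xi)=\eta(\xi)^{-1}g(\eta).\tag{3.3.4}$$
In particular, $g(\eta)$ does not depend on the choice of $N'$.

## 4. The Mellin–Barnes formula

We apply Mellin inversion to the hypergeometric complex and show that only $P$ and $U$ contribute.

### 4.1. Setup

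Put
$$\mathcal H=[\gamma_1]_*\mathcal E_{a_1}*\dots*[\gamma_l]_*\mathcal E_{a_l},\qquad\mathcal M_s=(\mathcal H*J_s)_u.$$
The stalk $\mathcal H_u$ is the cohomology of $\boxtimes\mathcal E_{a_j}$ on $T_u=\{\prod x_j^{\gamma_j}=u\}$. Rescaling all the $x_j$ by $\Omega$ preserves $T_u$, since $\sum\gamma_j=0$. By Lemma 3.1.3(a),
$$I(T_u,\boxtimes\mathcal E_{a_j})=q^l\operatorname{Tr}(\tau_0\mid H_c^*(\mathbb A^1,\mathcal M)^\natural).\tag{4.1.1}$$

Write the defining product of $w_N$ as $t^N\prod_c(s-c)^{\epsilon_c}$, with $\epsilon_c=\pm1$.

**Proposition 4.1.2.** *Let $N$ be any power of $p$. On the set $\operatorname{dist}(s,P)>b|N|$, the complex $\mathcal M$ vanishes where $w_N\notin D$. Where $w_N\in D$, we have geometrically*
$$\mathcal M[l]\cong L\Big(\frac sN\log w_N\Big)\otimes\bigotimes_c[s-c]^{1/2-\epsilon_cc/N}.$$
*Moreover, for $|z|\le1$ there is an isomorphism $\mathcal M_{s+Nz}\cong\mathcal M_s\otimes L(z\log w_N(s))$ that extends the action of $N\mathbb Z_p$.*

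*Proof.* By (3.1.1), we have $\mathcal M_{s+Nz}=([N]_*\mathcal H*J_{s/N+z})_{u^N}$. By Proposition 3.3.1, the complex $[N]_*\mathcal H$ is a translate and shift of the convolution of the sheaves $[\epsilon_c]_*\mathcal E_{-\epsilon_cc/N}$.

Since $|s-c|/|N|>b$, Proposition 3.2.1 applies to each factor. The translations multiply to $u^Nw_N(s)$. The factors $L(-\epsilon_cs/N)$ cancel because $\sum\epsilon_c=0$. What remains is $L((s/N+z)\log w_N(s))$ and the stated Kummer sheaves. ∎

The function $\varphi$ that Proposition 2.3.1 attaches to this sheaf is $N^{-1}\log w_N+\frac12\sum_c(s-c)^{-1}$. It differs from the $\varphi$ of §1.2 by the logarithmic derivative of a unit, so the two have the same cells.

### 4.2. Cutting down the contour

The group $\mathbb Z_p\rtimes\langle\tau\rangle$ permutes the numbers $c$ modulo $N\mathbb Z_p$, preserving signs. Since $1/b<|\pi|$, it preserves the condition $|w_N-1|<|\pi|$ on the set $\operatorname{dist}(s,P)>b|N|$.

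**Lemma 4.2.1.** *Let $X$ be a locally closed subset of $\{\operatorname{dist}(s,P)>b|N|\}$, stable under translation by $\mathbb Z_p$ and by the closed disc of radius $|N|$. Put $X_1=X\cap\{|w_N-1|<|\pi|\}$. Then $H_c^*(X,\mathcal M)^\natural=H_c^*(X_1,\mathcal M)^\natural$, and $N\mathbb Z_p$ acts trivially on $H_c^*(X_1,\mathcal M)$.*

*Proof.* By Proposition 4.1.2 and Lemma 2.2.1, we may restrict to the set where $w_N\in D$ and $|\log w_N|<|\pi|$. This set is the disjoint union of the sets $X_\zeta=\{|w_N-\zeta|<|\pi|\}$, for $\zeta\in\mu_{p^\infty}$.

On $X_\zeta$, the function $\exp(z\log w_N)$ trivializes $L(z\log w_N)$. We obtain a family of automorphisms of $(X_\zeta,\mathcal M)$ parametrized by the connected disc $|z|\le1$, so they act trivially on cohomology. For $z\in\mathbb Z_p$, the given action uses the trivialization $w_N^z$ instead. Thus $Nz$ acts on $H_c^*(X_\zeta,\mathcal M)$ by $\zeta^{\pm z}$. ∎

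**Lemma 4.2.2.** *The localized cohomology of $\mathcal M$ on $|s|\ge p^{e+5}/\min(1,|t-1|)$ vanishes.*

*Proof.* Use $N=1$. On this set $|w_1/t-1|\le p^e/|s|$, so $|w_1-1|=|t-1|$. If $|t-1|\ge|\pi|$, then Lemma 4.2.1 gives the result.

Otherwise, the function $\varphi$ for $N=1$ satisfies $|\varphi-\log t|\le p^{e+1}/|s|$. Translation by $|h|\le|\pi|/|t-1|$ therefore multiplies $\mathcal M$ by $L(h\log t)$, and Lemma 2.2.1 applies. ∎

**Lemma 4.2.3.** *If $p^i>p^4e_Kd$, then the localized cohomology of $\mathcal M$ on $0<\operatorname{dist}(s,P)\le p^{-i}$ vanishes.*

*Proof.* Consider one coset $c+\mathbb Z_p\subset P$, with $c\in\mathbb Z[1/p]$. After twisting $\mathcal H$ by $[x]^c$, we may take $c=0$. It suffices to treat $Y_i$, localizing with respect to $p^i\mathbb Z_p$.

By Proposition 3.3.1, the complex $\mathcal H$ is a translate and shift of a convolution of sheaves $[\pm1]_*\mathcal E_a$. Write it as $\mathcal A*\mathcal B$, where $\mathcal A$ collects the factors with $a\in\mathbb Z_p$. Put $N_0=p^4$. Every gamma factor of $[N_0]_*\mathcal B$ has an exponent of absolute value at least $p^5>b$. By Proposition 3.2.1, up to shift,
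$$[N_0]_*\mathcal B*J_z\cong\delta_\beta*J_z\qquad(|z|\le1)$$
equivariantly, for some $\beta\in\mathbb Q^\times$. So on $Y_i$ we may replace $\mathcal M_s$ by $(\mathcal A*J_s)_v$, where $v^{N_0}=u^{N_0}/\beta\in K^\times$.

Let $n_0$ be the number of factors of $\mathcal A$ with sign $+$ minus the number with sign $-$. It lies between $-d$ and $d$.

Suppose first that $n_0\ne0$. If the stalk at $s\in Y_i$ is nonzero, then $\operatorname{ord}v=n_0\operatorname{ord}\xi(s)$ by Corollary 3.3.2 and (3.1.2). By (3.3.3), the number $(p-1)\operatorname{ord}v-n_0$ is nonzero and of size at most $dp^{-i}$. This is impossible, as it lies in $(N_0e_K)^{-1}\mathbb Z$. So all stalks vanish.

Suppose now that $n_0=0$. By Lemma 3.1.3(b), we must show that $\mathcal A$ is acyclic on the half-open annulus $vD\smallsetminus vD_i$. Group the factors in pairs. By homogeneity, $\mathcal E_a*[-1]_*\mathcal E_{a'}$ is a constant twist of $[x]^a\otimes[1+x]^{-a-a'}$ away from $x=-1$. So $\mathcal A$ is built by extensions and shifts from convolutions of these algebraic sheaves and $\delta_{-1}$.

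These convolutions extend over $W(\bar{\mathbb F}_p)$, with cohomology sheaves lisse outside $0$, $\infty$ and one section $\epsilon=\pm1$. This follows by induction from [Ka1, 4.7.1]: a tame lisse sheaf on a family of lines with disjoint punctures has lisse cohomology. The cohomology sheaves of these convolutions are therefore constant on $vD$ unless $\epsilon\in vD$. In that case, by Abhyankar's lemma, they are successive extensions of sheaves $[x-\epsilon]^a$ with $a\in\mathbb Z_p$ away from $\epsilon$.

If $\epsilon\in vD$, then $\operatorname{ord}((v/\epsilon)^{N_0}-1)\ge1/e_K$. Since $p^i/N_0>e_K$, it follows that $\epsilon\in vD_i$. In all cases (2.1.2), applied to a half-open interval, gives acyclicity. ∎

Combining (4.1.1) with the three lemmas, for $N$ and $U$ as in §1.2 we obtain
$$I(T_u,\boxtimes\mathcal E_{a_j})=q^l\operatorname{Tr}(\tau_0\mid H^*(P,\mathcal M)^\natural)+\frac{q^l}N\sum_{z=0}^{N-1}\operatorname{Tr}(\tau_z\mid H_c^*(U,\mathcal M)).\tag{4.2.4}$$

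Let $s\in U$ be fixed by $\tau_z$, and choose $\xi_j\in D(\gamma_js+a_j)\cap F$. By (3.1.2) and (3.3.4),
$$q^l\operatorname{Tr}(\tau_z\mid\mathcal M_s)=\eta_s\Big(u^{-1}\prod_j\xi_j^{\gamma_j}\Big)\prod_j\eta_s(\xi_j)^{-\gamma_j}g(\eta_s^{\gamma_j}\omega^{a_j})=G(\eta_s).$$
By Proposition 2.3.1, the second term of (4.2.4) is the integral term.

### 4.3. Residues

Define $\kappa_0(r)=\kappa(r)+q^{\max(n_+,n_-)}-q^{n_++n_-}$.

**Proposition 4.3.1.** *The first term of (4.2.4) equals $(q-1)^{-1}\sum_r\kappa_0(r)G(\omega^r)$, summed over the fixed $r\in(P\cap\mathbb Q)/\mathbb Z$.*

*Proof.* The sections $v^z$ show that a coset $c+\mathbb Z_p$, with $c\in\mathbb Z[1/p]$, contributes the stalk $\mathcal M_c$. Only fixed $c$ contribute to the trace. Replacing $a_j$ by $a_j+\gamma_jc$ and multiplying by $\omega^{-c}(u)$, we may take $c=0$.

Let $Z=\{j:a_j\in\mathbb Z_p\}$. For $j\notin Z$, formulas (3.1.2) and (3.3.4) replace the $j$th factor by a translation by $\xi_j^{\gamma_j}$ and the scalar $g(\omega^{a_j})$, where $\operatorname{ord}\xi_j=o(a_j)$. For $j\in Z$, the sheaf $\mathcal E_{a_j}$ is acyclic on every coset $xD$ with $|x|>|\pi|$, by Lemma 2.2.1. So we must compute $I(W,\boxtimes_{j\in Z}\mathcal E_{a_j})$, where
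$$W=\Big\{(x_j)_{j\in Z}:0<|x_j|\le|\pi|,\ \prod x_j^{\gamma_j}\in vD\Big\},\qquad v=u\prod_{j\notin Z}\xi_j^{-\gamma_j}.$$

Stratify $W$ by the set $E=\{j:|x_j|<|\pi|\}$. The valuations on a stratum range over
$$\Delta_E=\Big\{y\in\mathbb R_{>0}^E:\sum\gamma_jy_j=\nu(0)\Big\}.$$
The factors $L(-\Omega x_j)$ with $j\in E$ are trivial on the stratum. If $E\ne\emptyset$, make a monomial change of variables so that $\prod_Ex_j^{\gamma_j}$ is a power of one coordinate. The stratum becomes the product of $\operatorname{ord}^{-1}\Delta_E$ with a tube in a torus with good reduction. By (2.1.1) and (2.1.2), it contributes
$$\chi_c(\Delta_E)\sum_{\prod\bar x_j^{\gamma_j}=\bar v}\ \prod_{j\in Z}\omega^{a_j}(\bar x_j)\prod_{j\in Z\smallsetminus E}\psi(\bar x_j).$$
Here $\chi_c$ is the compactly supported Euler characteristic, bars denote classes in $F^\times/F^{\times(q-1)}\cong\mathbb F_q^\times$, and $\psi$ is evaluated on representatives of absolute value $|\pi|$. The same expression holds for $E=\emptyset$.

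Expand the constraint in the characters $\omega^r$ with $(q-1)r=0$. For these $r$ we have $\nu(r)=\nu(0)$, and $g(\omega^{a_j})\omega^{\gamma_jr}(\xi_j)=g(\omega^{a_j+\gamma_jr})$ for $j\notin Z$. The term of index $r$ vanishes unless $\gamma_jr+a_j\in\mathbb Z$ for all $j\in E$. In that case, each $j\in E$ gives the factor $q-1$ in place of $g(\omega^0)=-1$.

A nonempty $\Delta_E$ with $E\neq\emptyset$ has $\chi_c=(-1)^{\#E-1}$. So the coefficient of $G(\omega^r)/(q-1)$ is
$$\mathbf 1_{\nu(r)=0}-\sum_E(q-1)^{\#E},$$
summed over the nonempty $E\subseteq\{j:\gamma_jr+a_j\in\mathbb Z\}$ with $\Delta_E\ne\emptyset$.

If $\nu>0$, then $\Delta_E\neq\emptyset$ exactly when $E$ contains an index with $\gamma_j>0$, and the coefficient is $q^{n_-}-q^{n_++n_-}$. The case $\nu<0$ is symmetric. If $\nu=0$, then $E$ must contain indices of both signs, and the coefficient is $1-(q^{n_+}-1)(q^{n_-}-1)$. In each case we obtain $\kappa_0(r)$. ∎

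### 4.4. Proof of main result

*Proof of Theorem 1.2.2.* We first show that the integrals above are traces of global representations. Let $T$ be $T_u$ or $\mathbb G_m^l$, so that scaling gives $T=\mathbb G_m\times T'$ with $T'=T\cap\{x_1=1\}$. Let $f=\sum x_j$, let $X=\{f=0\}\subset T'$, and write $[x]^a=\bigotimes[x_j]^{a_j}$.

Convolving with $J_0$ as in §4.3 shows that $I(\mathbb G_m,\mathcal E_A)$ is $g(\omega^A)$ if $A\notin\mathbb Z$, and is $-q$ if $A\in\mathbb Z$. Also $I(\mathbb G_m,[x]^A)$ is $0$ or $1-q$ in these two cases. Integrating over the scaling variable gives
$$\frac{I(T,\boxtimes\mathcal E_{a_j})}{g(\omega^A)}=\begin{cases}I(T'\smallsetminus X,[x]^a\otimes[f]^{-A})&\text{if }A\notin\mathbb Z,\\q\,I(T'\smallsetminus X,[x]^a)+q(q-1)\,I(X,[x]^a)&\text{if }A\in\mathbb Z.\end{cases}\tag{4.4.1}$$
The varieties and sheaves on the right are algebraic over $k$. Since $q^j\operatorname{Tr}(\tau\mid E)=\operatorname{Tr}(\tau^{-1}\mid E^\vee(-j))$, the quantity (4.4.1) is the trace of $\tau^{-1}$ on a virtual representation of $\mathrm{Gal}(\bar k/k)$ that depends on neither $p$ nor $\tau$.

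The same is true of
$$\sum_{r\text{ fixed}}\frac{\kappa(r)-\kappa_0(r)}{q-1}\cdot\frac{G(\omega^r)}{g(\omega^A)}.\tag{4.4.2}$$
Indeed, only the finitely many $r$ with $n_+(r),n_-(r)>0$ occur. They lie in $P$ for every $p$ and are permuted by Galois. The first factor is a polynomial in $q$ that is independent of $p$. Up to a power of $q$, the second factor is $\omega^{-r}(u)$ times (4.4.1) for $T=\mathbb G_m^l$ and the exponents $a_j+\gamma_jr$. The direct sum of these virtual representations over $r$ has trace (4.4.2).

Add (4.4.2) to (4.4.1) for $T=T_u$. By (4.2.4) and Proposition 4.3.1, the right side of the theorem is the trace of $\tau^{-1}$ on one virtual global representation, for all $p\ne\ell$ and all $\tau$.

Now suppose that $p\nmid m\prod\gamma_j$ and that $t$ and $t-1$ are units. Then $P=\mathbb Z_p$ and $\nu=0$. Also $w\in t^ND$ wherever $\operatorname{dist}(s,P)>|N|$, so $U$ is empty. The right side reduces to (1.1.1). By Chebotarev's theorem the virtual representation is $H$, which proves the formula.

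We turn to purity. Over a finite extension of $k$, substitute $x_j=y_j^M$ for a suitable $M$. The cohomology in (4.4.1) then occurs in that of the hypersurfaces $y_0^M=\sum y_j^M$ and $\sum y_j^M=0$ in cosets of tori. These are nondegenerate for their Newton polytopes. Indeed, at a singular zero of a subsum, the values of its monomials, padded with zeros, would form a nonzero multiple of $(0,\gamma_1,\dots,\gamma_l)$ with $T=T_u$. This forces $t=1$.

Each hypersurface therefore has a smooth compactification with normal crossings boundary, whose closed strata are smooth divisors in smooth projective toric varieties. By Scholze [Sch, Theorem 9.6], the weight-monodromy conjecture holds for the connected components of such divisors.

The determinant of any global subquotient of their cohomology is an algebraic Hecke character, so it has the same weight at every prime. A filtration of a pure Weil–Deligne representation whose graded pieces have determinants of the expected weight has pure graded pieces [TY, Lemma 1.4]. Hence all constituents of $H$ are pure over a finite extension of $K$, with the weight they have at good primes. So $H$ is pure over $K$.

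Finally, the traces of all $\tau$ determine the semisimplified Weil representation [DD]. Up to isomorphism, at most one monodromy operator makes it pure [TY, Lemma 1.4]. ∎

*Proof of Corollary 1.2.3.* If $|s|>p^e$, then $w(s)\in t^ND$. Suppose that $|s|\le p^e$ and $\operatorname{dist}(s,P)>|N|$. The numerator and denominator of $w/t^N$ each consist of $d$ blocks of $N$ factors, and the average valuation in each block lies in $[-e,1/(p-1)]$. So $U$ is empty in case (a).

In case (b) we have $U\subset\{|s|\le p^e\}$. The bound on $t'/t$ then shows that $U$, its cells, and the values $\eta_s(u)$ and $\omega^r(u)$ are all unchanged. ∎

## 5. Saddle points

This section proves Theorem 1.2.4. Put $x_j(s)=\gamma_js+a_j$ and $\lambda=R'/R=\sum_j1/x_j(s)$.

### 5.1. Reduction to polydiscs

Since $|t-1|\ge1$, we have $V\subset\{|s|\le p^e\}$, and $V$ is empty if $e=0$. So $\Omega\in D$ whenever $V$ is nonempty.

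For $s\in V$, the coefficient of $h^i$ in $R(s+h)/R(s)$ has absolute value at most $\delta(s)^{-i}$, with equality for $i=1$ by hypothesis. So $tR$ maps the disc $|h|<\delta(s)$ isomorphically onto $D$. Thus $V$ is a disjoint union of such discs, one around each root $s_0\in V$ of $tR=1$.

Let $\mathcal H^{s_0}$ be defined as $\mathcal H$ was, but with $\mathcal E_{a_j}$ restricted to $x_j(s_0)D$ and extended by zero. We compare the Mellin transforms of $\bigoplus\mathcal H^{s_0}$ and $\mathcal H$ at $u$. The first vanishes on $P$, because $|x_j(s_0)|>|\pi|$.

Let $s\notin P$. If $\operatorname{dist}(s,P)>1$, put $s'=s$. Otherwise choose $c$ among the $-\alpha_i,-\beta_i$ with $|s-c|\le1$, and put $s'=c+\xi(s-c)$. By (3.3.3) and our normalization of the parameters, we have $\delta(s')>|\pi|$, and the critical coset of $x_j(s)$ is $x_j(s')D$ for every $j$.

By (3.1.2), the stalk $\mathcal M_s$ is nonzero exactly when $s'\in V$. It then comes from the one root $s_0$ in the same disc as $s'$. So the two Mellin transforms agree off $P$. By Lemma 3.1.3(a), the integral term is
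$$\sum_{s_0\in F}I\Big(T_u\cap\prod_jx_j(s_0)D,\ \boxtimes\mathcal E_{a_j}\Big).\tag{5.1.1}$$

### 5.2. Stationary phase

Fix $s_0\in F$, and write $x_j$, $\delta$, $\lambda$ for the values at $s_0$. We first work geometrically. Use coordinates $x_j(1+h_j)$, with $|h_j|<1$ and $\prod(1+h_j)^{\gamma_j}=1$. Up to a constant, the phase is
$$\Phi=\sum_j\big(a_j\log(1+h_j)-x_jh_j\big).$$

Renumber so that $|x_1|=\delta$, and let $c$ be the zero of $x_1(s)$. The constraint allows us to replace $a_j$ by $x_j(c)$. Then $|a_j|\le|x_j|$, and either $a_j\in p\mathbb Z_p$ or $|x_j|\ge|a_j|\ge p>b$. In the first case we replace $a_j$ by $0$, which does not change the sheaf. After this, $a_1=0$ and $|a_j-x_j+\gamma_j\gamma_1x_1|\le|p|$.

Put $\|h\|=\max_j|x_j|^{1/2}|h_j|$ and $f_j=\gamma_j\gamma_1x_1h_1-x_jh_j$. We claim that
$$\max_{j\ne1}|f_j|/|x_j|^{1/2}=\|h\|.$$
The inequality $\le$ is clear. Suppose that it is strict. We have
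$$\sum_j\gamma_jh_j=\gamma_1x_1\lambda h_1-\sum_j\gamma_jf_j/x_j.$$
By the constraint, the left side has absolute value at most $\max|h_j|^2<\|h\|/\delta^{1/2}$. Since $|x_1\lambda|=1$, we get $|h_1|<\|h\|/\delta^{1/2}$. Then $|x_j|^{1/2}|h_j|<\|h\|$ for every $j$, a contradiction.

Consider a level set of $\|h\|$ with $\|h\|^2>|\pi|$. Stratify it by the first index $j$ attaining the maximum in the claim. On that stratum, multiply $1+h_j$ by $1+y$ and $1+h_1$ by $(1+y)^{-\gamma_j\gamma_1}$, where $|y|\le|\pi|/|f_j|$. Then $|x_jy^2|<|\pi|$, and $|y|<r_0$ if $a_j\ne0$. So this substitution preserves the stratum and changes $\Phi$ by $f_jy$, up to terms of absolute value less than $|\pi|$. By Lemma 2.2.1, the stratum is acyclic.

There remains the polydisc $\|h\|^2\le|\pi|$. The constraint says that $\sum\gamma_j(h_j-h_j^2/2)$ equals an integral power series of order at least $3$. Hence on this polydisc,
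$$\Big|\Phi+\frac12\sum_jx_jh_j^2\Big|<|\pi|.$$
On the hyperplane $\sum\gamma_jh_j=0$, the form $\sum x_jh_j^2$ has rank $2n-1$ and discriminant $\lambda\prod x_j$. Its reduction is nondegenerate because $|x_1\lambda|=1$.

Restoring $\Omega$ moves the center within its residue class, since $|x_j|\,|\Omega-1|^2\le p^{-e}<|\pi|$. We have $\sum x_j=A$. By (2.1.1), the term of (5.1.1) at $s_0$ is
$$\psi(A)\prod_j\omega^{a_j}(x_j)\cdot\mathfrak g^{2n-1}\,\omega^{1/2}\Big(\lambda\prod_jx_j\Big).$$
Now $\mathfrak g^2=\omega^{1/2}(-1)q$, and $\prod x_j\equiv(-1)^nR(s_0)$ modulo squares. This gives the formula of Theorem 1.2.4.

Finally, suppose that the parameters are defined over $\mathbb Q$ and that $n<p(p-1)$. Then $p^2$ divides no denominator. Modulo $\mathbb Z_p$, each nonzero class $a/p$ occurs with the same net multiplicity $M$, where $-p<M<p$, and the class $0$ has net multiplicity $-(p-1)M$.

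If $M=0$, then $V$ is empty. Otherwise all net multiplicities are units, so $|\lambda|=1/\delta$ wherever $|\pi|<\delta<p$. Where $\delta=p$, the function $R$ reduces to $(1-X^{1-p})^M$ in the coordinate $X=ps$, and the logarithmic derivative of this function has no zero outside $\mathbb F_p$. This completes the proof. ∎

## 6. Examples

We finish with one example of the residue term and two of the integral term.

### 6.1. The prime 2

Take $\gamma=(2^n,(-1)^{2n})$, with exponents denoting repetition, and $a=0$. This corresponds to $\alpha=(\frac12,\dots,\frac12)$ and $\beta=(1,\dots,1)$, and $u=4^n/t$. Let $p=2$ and $\operatorname{ord}t=2n$.

By (3.3.3), the set $U$ is empty. The poles $r\in\frac12+\mathbb Z_2$ have $\nu(r)=-4n$ and $n_-(r)=0$, so $\kappa(r)=0$. The poles $r\in\mathbb Z_2$ have $\nu(r)=0$. For the standard additive character in characteristic $2$ we have $g(2r)=g(r)$, and Theorem 1.2.2 becomes
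$$\operatorname{Tr}(\tau^{-1}\mid H)=(-1)^{n-1}q^n\sum_{x_1\cdots x_n=\overline{t/4^n}}(-1)^{\operatorname{Tr}_{\mathbb F_q/\mathbb F_2}(x_1+\dots+x_n)}.$$
So $H$ is unramified at $2$, and its Euler factor is that of a Kloosterman sum. This is an instance of the erasing principle.

### 6.2. Denominator $p$

Let $p\ge5$ and $k=\mathbb Q(\mu_p)$. In case (E), take $\alpha_i=b_i/p$ and $\beta_i=c_i/p$, where the integers $b_i,c_i$ satisfy $\sum b_i=\sum c_i$ and $b_i\not\equiv c_j\pmod p$. Suppose that parameters congruent modulo $\mathbb Z$ are equal. Let $t\in\mathbb Q$ be a $p$-adic unit with $t\not\equiv1\pmod p$, and suppose that
$$f(X)=t\prod_i(X+b_i)-\prod_i(X+c_i)$$
is separable modulo $p$.

Then every $\kappa(r)$ is zero. Theorem 1.2.4 applies, and the $n$ saddle points are $s=X/p$ with $f(X)=0$. They are unramified over $\mathbb Q_p$. The sum $\mathfrak g$ is $\omega^{1/2}(\pi)$ times the classical quadratic Gauss sum of $\mathbb F_q$. So inertia acts on the dual of $H$ through the $n$ characters
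$$\omega^{1/2}(\pi)\cdot\omega^{1/p}(y_X),\qquad y_X=\prod_i\frac{(X+b_i)^{b_i}}{(X+c_i)^{c_i}}.$$
The second factor is unramified if $\log y_X\equiv0\pmod{p^2}$, and has Swan conductor $1$ otherwise. Hence the Euler factor of $H$ over $\mathbb Q_p(\mu_p)$ is $1$, and its conductor exponent is
$$n+\#\{X:f(X)=0,\ \log y_X\not\equiv0\bmod p^2\}.$$

### 6.3. The quintic

Take $\gamma=(5,-1,-1,-1,-1,-1)$ over $\mathbb Q$, and let $t$ be a $5$-adic unit with $t\not\equiv1\pmod5$. Over $\mathbb Q(\mu_5)$, this motive is a Tate twist of the preceding example with $b=(1,-1,2,-2)$ and $c=0$.

The roots satisfy $X^4\equiv t/(t-1)\pmod5$. Let $\phi$ be the Frobenius of $W(\bar{\mathbb F}_5)$. For units $x$ we have $x\log x\equiv x-\phi^{-1}(x)^5\pmod{25}$. Using $f(X)=0$, we find
$$\begin{aligned}\log y_X&=X\log t+\sum_i(X+b_i)\log(X+b_i)-4X\log X\\&\equiv X\log t+5\phi^{-1}(X)\equiv X\Big(\log t+5\,\frac{t-1}t\Big)\pmod{25}.\end{aligned}$$
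This vanishes exactly when $t^5\equiv6t-5\pmod{25}$. The extension $\mathbb Q_5(\mu_5)/\mathbb Q_5$ is totally and tamely ramified of degree $4$. So over $\mathbb Q_5$ the Euler factor is $1$, and the conductor exponent is
$$c_5=\begin{cases}4&\text{if }t\equiv2,8,9\pmod{25},\\5&\text{otherwise.}\end{cases}$$

As a check, this motive is congruent modulo $2$ to the Artin motive of $z(z-5)^4=256t$, so the two have the same wild ramification at $5$. A Newton polygon calculation shows that this polynomial is tame at $5$ for the same three classes.

## References

[ABBR] O. Amini, M. Baker, E. Brugallé, J. Rabinoff, *Lifting harmonic morphisms I*, Res. Math. Sci. 2 (2015).

[Be1] V. Berkovich, *Étale cohomology for non-Archimedean analytic spaces*, Publ. Math. IHÉS 78 (1993).

[Be2] V. Berkovich, *Vanishing cycles for formal schemes*, Invent. Math. 115 (1994).

[BCM] F. Beukers, H. Cohen, A. Mellit, *Finite hypergeometric functions*, Pure Appl. Math. Q. 11 (2015).

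[BBWZ] I. Bouw, G. Bruno, S. Wewers, X. Zhang, *Weil–Deligne representations of curves via semistable reduction*, arXiv:2612.27515.

[CV] P.-J. Cazorla García, L. Villagra Torcomian, *On the conductor of a family of Frey hyperelliptic curves*, arXiv:2503.21568.

[CM] R. Coleman, W. McCallum, *Stable reduction of Fermat curves and Jacobi sum Hecke characters*, J. Reine Angew. Math. 385 (1988).

[DD] T. Dokchitser, V. Dokchitser, *Euler factors determine local Weil representations*, J. Reine Angew. Math. 717 (2016).

[GL] O. Gabber, F. Loeser, *Faisceaux pervers $\ell$-adiques sur un tore*, Duke Math. J. 83 (1996).

[GPR] F. Golfieri Madriaga, A. Pacetti, F. Rodriguez Villegas, *On rank 2 hypergeometric motives*, arXiv:2603.17978.

[Ka1] N. Katz, *Sommes exponentielles*, Astérisque 79 (1980).

[Ka2] N. Katz, *Exponential sums and differential equations*, Ann. of Math. Stud. 124 (1990).

[KV] T. Kelly, J. Voight, *Hypergeometric motives from Euler integral representations*, arXiv preprint (2024).

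[Ra] L. Ramero, *On a class of étale analytic sheaves*, J. Algebraic Geom. 7 (1998).

[RRV] D. Roberts, F. Rodriguez Villegas, *Hypergeometric motives*, Notices Amer. Math. Soc. 69 (2022); arXiv:2109.00027.

[Sch] P. Scholze, *Perfectoid spaces*, Publ. Math. IHÉS 116 (2012).

[TY] R. Taylor, T. Yoshida, *Compatibility of local and global Langlands correspondences*, J. Amer. Math. Soc. 20 (2007).

[Te] T. Terasoma, *A product formula for period integrals*, Math. Ann. 298 (1994).

[Wa] M. Watkins, *Jacobi sums and Grössencharacters*, Publ. Math. Besançon (2018).
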